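\documentclass{amsart}

\usepackage{amssymb, amsthm}
\usepackage{stmaryrd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\km}{\mathbf k}
\newcommand{\sm}{\mathbf s}
\newcommand{\am}{\mathbf a}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\bcw}{\bigcurlywedge}
\newcommand{\bcv}{\bigcurlyvee}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\tr}{\triangleright}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hP}{\widehat{P}}

\title{Triposes from uniform separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Bri\"et proved that every arrow algebra induces a tripos. Their axioms ask for a complete lattice and for an infinitary combinator $\am$, which provides universal quantification. We construct a tripos without either. Our only assumptions are Miquel's axioms for a separator and a uniform version of modus ponens, and these assumptions are also necessary. The tripos is a completion of the original structure, and it is the arrow tripos in the case of an arrow algebra. We determine exactly when no completion is needed, which gives a converse to the theorem of Van den Berg and Bri\"et. We also extend their Sierpi\'nski construction to all arrow algebras and answer two of their questions.
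\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contributions}
The purpose of this paper is to find the weakest axioms under which an implication and a separator give rise to a tripos.

Let $A$ be a complete lattice with an implication $\to$, and let $S \subseteq A$. For functions $\varphi, \psi: I \to A$ put
\[ \varphi \vdash_I \psi \quad :\Longleftrightarrow \quad \bcw_{i \in I} (\varphi_i \to \psi_i) \in S, \]
and write $PI = (A^I, \vdash_I)$. Suppose $S$ is upwards closed, is closed under modus ponens and contains the combinators $\km$ and $\sm$. Miquel \cite{miquel20} showed that $P$ is a tripos if implication distributes over all meets. The main theorem of Van den Berg and Bri\"et \cite{bergbriet} weakens distributivity to the requirement that $S$ contains a further combinator $\am$. The structures meeting this requirement are their \emph{arrow algebras}.

In both cases the infinitary axiom ensures that meets in $A$ compute universal quantification. We show that no axiom of this kind is needed to obtain a topos. What is needed is one consequence of $\am \in S$, namely that modus ponens can be applied uniformly to a family of implications. We then call $S$ a \emph{uniform separator}. This notion is first-order and makes sense on any poset. Our results are the following (see Theorem \ref{main} for the precise statement).
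\begin{enumerate}
\item Every uniform separator on a poset $A$ induces a tripos $\hP$, given by an explicit implicative algebra on $\Pow(A)$. It contains $P$ densely, and it is equivalent to $P$ whenever $P$ is itself a tripos with implication $\to$. Conversely, if $P$ embeds in any tripos, then $S$ is a uniform separator.
\item If $A$ has conjunctions, then $\hP$ is the only tripos in which $P$ is dense for both quantifiers. So it is an indexed MacNeille completion.
\item $P$ is a tripos with implication $\to$ if and only if $S$ is uniform and $A$ has conjunctions and existentials. These three conditions are independent, and together they are strictly weaker than $\am \in S$. If $A$ is compatible with joins, as locales and the arrow algebras coming from pcas are, the third condition is automatic.
\item The Sierpi\'nski construction of \cite{bergbriet} works for all arrow algebras, not just the binary implicative ones. Strong arrow algebras are not closed under nuclei. There is an arrow algebra whose indexed preorder comes from no basic combinatory object on the same set. The last two statements answer questions in \cite{bergbriet}.
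\end{enumerate}

\subsection{Related work}
Every ${\bf Set}$-based tripos is equivalent to an implicative one \cite{miquel20b}. So, as in \cite{bergbriet}, the gain lies in the structures from which a tripos can be built, and not in the class of triposes obtained. The presentations of triposes in \cite{hjp80}, implicative ordered combinatory algebras \cite{ferrer17} and evidenced frames \cite{cohen21} all include universal quantification among their data or axioms. Tarantino \cite{tarantino} developed the morphisms of arrow algebras, keeping the axioms of \cite{bergbriet}.

Closest to our results are the criteria of Hofstra \cite{hofstra06} and Frey \cite{frey24} for the existential completion of an indexed preorder to be a tripos (see also \cite{maiettitrotta}). They assume finite meets and a further combinatory condition, which Frey calls relational completeness. We assume neither. The absence of finite meets is the main difficulty, because adding them freely destroys the generic element in general \cite[Section 3]{frey24}. We get around this with the \emph{bundles} of Section 4.

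Three ingredients of the proof are borrowed. Building an implicative algebra out of formal meets is an idea from \cite{miquel20b,cohen21}. Representing a function by a piece of code together with an environment is Landin's notion of a closure \cite{landin64}. The uniqueness statement is modelled on the classical description of the MacNeille completion by join and meet density (see \cite{banaschewskibruns}).

\subsection{Contents}
Section 2 fixes the terminology. Section 3 introduces uniform separators and states the main theorem. Section 4 develops the calculus of bundles, and Section 5 uses it to prove the theorem. Section 6 gives examples which show that the theorem is sharp, and Section 7 contains the applications to arrow algebras. We work in ZFC.

\section{Arrow algebras}

We recall what we need from \cite{miquel20,bergbriet}, in a form which does not presuppose completeness.

\subsection{Definition}

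\begin{defi}
An \emph{arrow poset} is a poset $(A, \cleq)$ with a binary operation $\to$ which is antitone in its first argument and monotone in its second. Elements of the form $a \to b$ are called \emph{implications}. An \emph{arrow structure} is an arrow poset which is a complete lattice. An arrow structure is \emph{implicative} if every map $a \to (-)$ preserves all meets, and \emph{compatible with joins} if every map $(-) \to a$ sends all joins to meets.
\end{defi}

The arrow associates to the right, and the scope of $\bcw$ extends as far to the right as possible.

\begin{defi}
Let $A$ be an arrow poset and $S \subseteq A$. A family $(x_i)_{i \in I}$ in $A$ is \emph{valid} if some $r \in S$ satisfies $r \cleq x_i$ for all $i$. Such an $r$ is a \emph{realizer} of the family. We call $S$ a \emph{weak separator} if:
\begin{enumerate}
\item $S$ is upwards closed;
\item $a \to b \in S$ and $a \in S$ imply $b \in S$;
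\item the families $a \to b \to a$ and $(a \to b \to c) \to (a \to b) \to a \to c$, indexed by all $a, b, c \in A$, are valid.
\end{enumerate}
\end{defi}

Whenever we call an expression valid, we mean that a single realizer works for all admissible values of its variables. For a weak separator on an arrow structure, a family is valid precisely when its meet lies in $S$. The meets of the two families in (3) are then the combinators $\km$ and $\sm$.

\begin{defi}
An \emph{implicative algebra} is an implicative structure with a weak separator. An \emph{arrow algebra} is an arrow structure with a weak separator containing
\[ \am := \bcw_{a, B} \Big( \bcw_{b \in B} a \to b \Big) \to a \to \bcw B, \]
where $a$ ranges over $A$ and $B$ over all sets of implications.
\end{defi}

\subsection{Implicative triposes}
A \emph{tripos} is a pseudofunctor $Q$ from ${\bf Set}^{\rm op}$ to preHeyting algebras with two properties. Each reindexing map $f^*$ has adjoints $\exists_f \dashv f^* \dashv \forall_f$ satisfying the Beck--Chevalley condition. And there is a generic element, of which every predicate is a reindexing up to isomorphism.

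For an arrow poset $A$ and $S \subseteq A$, let $PI$ be the set $A^I$, with $\varphi \vdash_I \psi$ if the family $\varphi_i \to \psi_i$ is valid. Reindexing is precomposition. We rely on the following result.

\begin{theo}[Miquel {\cite[Theorem 4.11]{miquel20}}] \label{miquel}
For an implicative algebra, $P$ is a tripos. Its Heyting implication is the pointwise $\to$, the top elements of $P1$ are the elements of $S$, and $\forall_f(\psi)_i = \bcw_{f(j) = i} \psi_j$.
\end{theo}

The main theorem of \cite[Section 5]{bergbriet} says that $P$ is a tripos with Heyting implication $\to$ for every arrow algebra. We will not use it, but recover it in Proposition \ref{arrow}.

\section{Uniform separators}

\subsection{Definition}

\begin{defi}
A weak separator $S$ is \emph{uniform} if it satisfies:
\begin{quote}
(U) If the families $x_i \to y_i$ and $x_i$ are valid and every $y_i$ is an implication, then the family $y_i$ is valid.
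\end{quote}
\end{defi}

Arrow algebras satisfy (U) \cite[Lemma 3.6]{bergbriet}. Indeed, if $r$ and $s$ realize the two families, then $r \cleq \bcw_i s \to y_i$, so $\am \cleq r \to s \to \bcw_i y_i$, and we apply modus ponens twice.

\begin{rema}
Condition (U) says that for all $r, s \in S$ there is an element of $S$ below every $y \to z$ with $r \cleq s \to y \to z$. So arrow posets with a uniform separator are the models of a finite first-order theory.
\end{rema}

The next lemma and its proof are those of \cite[Proposition 3.5]{bergbriet}, where $\am$ enters only through (U). We refer to its use as \emph{intuitionistic reasoning}.

\begin{lemm} \label{reasoning}
Let $S$ be a uniform separator.
\begin{enumerate}
\item Let $\theta_1 \to \cdots \to \theta_m \to \theta$ be an intuitionistic tautology built from $\to$ only, where $m \geq 0$. Substitute $I$-indexed families for its variables. If each $\theta_k$ becomes valid and all values of $\theta$ are implications, then $\theta$ becomes valid.
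\item The family $a \to b$, indexed by all pairs $a \cleq b$, is valid.
\end{enumerate}
\end{lemm}
\begin{proof}
Every implicational tautology has a derivation from the two schemes defining $\km$ and $\sm$ by modus ponens. Each line of the derivation is a tautology, hence an implication, so it is valid by induction and (U). Another $m$ applications of (U) give (1). For (2), note that $a \to a \cleq a \to b$.
\end{proof}

\begin{defi}
Let $S$ be a weak separator on $A$. We say that $A$ \emph{has conjunctions} if there is a binary operation $\land$ on $A$ for which
\[ a \to b \to (a \land b), \qquad (a \land b) \to a, \qquad (a \land b) \to b \]
are valid. We say that $A$ \emph{has existentials} if there is a map $E: \Pow(A) \to A$ for which the following two families are valid:
\begin{enumerate}
\item $x \to E(X)$, indexed by the pairs $(X, x)$ with $x \in X$;
\item $r \to E(X) \to y$, indexed by the triples $(X, r, y)$ such that $r \cleq x \to y$ for all $x \in X$.
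\end{enumerate}
\end{defi}

\subsection{The main result}

\begin{defi}
An \emph{embedding} of $P$ into a tripos $Q$ is a family of maps $e: A^I \to QI$, commuting with reindexing up to isomorphism, such that:
\begin{enumerate}
\item[(E1)] $\varphi \vdash_I \psi$ if and only if $e(\varphi) \leq e(\psi)$;
\item[(E2)] $e(\varphi \to \psi)$ is the Heyting implication from $e(\varphi)$ to $e(\psi)$;
\item[(E3)] $a \in S$ if and only if $e(a)$ is a top element of $Q1$.
\end{enumerate}
It is \emph{$\forall$-dense} if every predicate of $Q$ is isomorphic to one of the form $\forall_f e(\varphi)$, and \emph{$\exists$-dense} if the same holds with $\exists_f e(\varphi)$.
\end{defi}

\begin{theo} \label{main}
Let $A$ be an arrow poset and $S \subseteq A$.
\begin{enumerate}
\item $P$ has an embedding into a tripos if and only if $S$ is a uniform separator.
\item If $S$ is a uniform separator, then $\Pow(A)$ carries an implicative algebra (Definition \ref{completion}), and $e(\varphi) = (\{\varphi_i\})_{i \in I}$ is a $\forall$-dense embedding of $P$ into its tripos $\hP$.
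\item If, moreover, $A$ has conjunctions, then $e$ is also $\exists$-dense. For every embedding $e': P \to Q$ which is $\forall$-dense and $\exists$-dense there is then an equivalence $F: \hP \to Q$ with $Fe \cong e'$.
\item For a weak separator $S$ the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is a tripos with $\to$ as its Heyting implication;
\item[(b)] $S$ is uniform and $A$ has conjunctions and existentials;
\item[(c)] $S$ is uniform and $e: P \to \hP$ is an equivalence.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{coro} \label{joins}
Let $S$ be a weak separator on an arrow structure which is compatible with joins. Then $P$ is a tripos with Heyting implication $\to$ if and only if $S$ is uniform and $A$ has conjunctions.
\end{coro}
\begin{proof}
Put $E(X) = \bcv X$. Then $x \cleq E(X)$ for $x \in X$, and $r \cleq E(X) \to y$ whenever $r \cleq x \to y$ for all $x \in X$. So for uniform $S$ existentials exist by Lemma \ref{reasoning}(2).
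\end{proof}

\section{Bundles}

Throughout this section $S$ is a uniform separator on an arrow poset $A$.

Without conjunctions, the only way to assume several things at once is to form $a_1 \to \cdots \to a_n \to x$, which we abbreviate to $\vec a \to x$. Intuitionistic reasoning handles each length $n$ separately, with realizers that depend on $n$. We will need single realizers for families in which $n$ is unbounded. The solution is to let every list carry the tools for handling it.

\subsection{Definition}

\begin{defi}
A \emph{bundle} is a tuple $v = (\kappa, \sigma, \phi; a_1, \ldots, a_n)$ of elements of $A$, with $n \geq 0$, such that for all $x, y, s, u_0, \ldots, u_n \in A$:
\begin{enumerate}
\item[(B1)] $\kappa \cleq x \to \vec a \to x$;
\item[(B2)] $\sigma \cleq (\vec a \to x \to y) \to (\vec a \to x) \to \vec a \to y$;
\item[(B3)] $\phi \cleq \vec a \to s \to u_0 \to u_n$, provided $s \cleq u_{k-1} \to a_k \to u_k$ for $1 \leq k \leq n$.
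\end{enumerate}
We put $v \tr y := \kappa \to \sigma \to \phi \to \vec a \to y$, and $a \tr y := a \to y$ for $a \in A$.
\end{defi}

\begin{lemm} \label{KSD}
The following families are valid, both when $h$ ranges over all elements of $A$ and when $h$ ranges over all bundles:
\begin{enumerate}
\item[(K)] $x \to (h \tr x)$;
\item[(S)] $(h \tr (x \to y)) \to (h \tr x) \to (h \tr y)$;
\item[(D)] $h \tr ((h \tr x) \to x)$.
\end{enumerate}
\end{lemm}
\begin{proof}
For elements these are tautologies. For a bundle $v$, write $Mx$ for $\vec a \to x$. In what follows, terms of the form $Mx$ are treated as propositional variables, so the length of $\vec a$ plays no role. By (B1), (B2) and Lemma \ref{reasoning}(2), the families $\kappa \to x \to Mx$ and $\sigma \to M(x \to y) \to Mx \to My$ are valid. Intuitionistic reasoning now gives (K), (S) and the validity of
\begin{equation} \label{functor}
\kappa \to \sigma \to (x \to y) \to Mx \to My.
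\end{equation}

For (D), put $u_k = Mx \to a_{k+1} \to \cdots \to a_n \to x$, so that $u_0 = Mx \to Mx$ and $u_n = Mx \to x$. Each $u_{k-1} \to a_k \to u_k$ is an instance of the tautology $(p \to q \to r) \to q \to p \to r$. Let $s \in S$ realize all its instances, and put $z = s \to u_0 \to u_n$. By (B3) the family $\phi \to Mz$ is valid. Since $s$ and $u_0$ are valid, so is
\[ \kappa \to \sigma \to \phi \to z \to (v \tr x) \to x. \]
Combining these two families with (\ref{functor}), we find that $\kappa \to \sigma \to \phi \to M((v \tr x) \to x)$ is valid. This is (D).
\end{proof}

\subsection{Contexts}
A \emph{hypothesis} over a set $I$ is an $I$-indexed family of elements or an $I$-indexed family of bundles. A \emph{context} over $I$ is a non-empty finite sequence $\Gamma = h_1, \ldots, h_m$ of hypotheses. Note that $m$ is fixed, while the lengths of the bundles may vary with the index. We write
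\[ \Gamma \tr y := h_1 \tr (\cdots \tr (h_m \tr y)), \]
and $\Gamma \vdash y$ if this family is valid. All its values are implications. For each index, $\Gamma \tr y$ equals $\overline{\Gamma} \to y$, where $\overline{\Gamma}$ is the list obtained by writing out all entries of all the $h_k$ in order. Contexts can be reindexed along functions, and this preserves $\vdash$.

\begin{lemm} \label{rules}
Let $\Gamma$ and $\Delta$ be contexts.
\begin{enumerate}
\item {\rm (K)} and {\rm (S)} are valid with $\Gamma$ in place of $h$.
\item If $x$ is valid, then $\Gamma \vdash x$. If $\Gamma \vdash x \to y$ and $\Gamma \vdash x$, then $\Gamma \vdash y$.
\item If $\Gamma \vdash y$ and every hypothesis of $\Gamma$ occurs in $\Delta$, then $\Delta \vdash y$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We use induction on the length of $\Gamma$. For (K) we compose instances of (K). For (S), let $\Gamma = h, \Gamma'$ and write (S) for $\Gamma'$ as $\alpha \to \beta \to \gamma$. By (K) the family $h \tr (\alpha \to \beta \to \gamma)$ is valid. Two instances of (S) for $h$ then give $(h \tr \alpha) \to (h \tr \beta) \to (h \tr \gamma)$.

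(2) follows from (1) and (U).

(3) By (K) and (2), we can add hypotheses at the right end of a context. Suppose $\Delta = \Delta_1, h, \Delta_2$, where $\Delta_1$ and $\Delta_2$ may be empty. By (D) and (2) we have $\Delta_1, h \vdash (h \tr x) \to x$, and therefore $\Delta \vdash (h \tr x) \to x$. So $\Delta \vdash h \tr x$ implies $\Delta \vdash x$ whenever $h$ occurs in $\Delta$. Now if $\Gamma \vdash y$, then $\Delta \vdash \Gamma \tr y$ by (2), and we remove the hypotheses of $\Gamma$ one at a time.
\end{proof}

So we may weaken, permute and contract hypotheses. We may also cut: if $\Gamma \vdash x$ and $\Gamma, x \vdash y$, then $\Gamma \vdash y$. In particular, a valid family of elements may be added to or removed from a context, as long as the context stays non-empty. We use these rules without further mention.

\begin{lemm} \label{fold}
Let $\Gamma$ be a context and write $\overline{\Gamma} = b_1, \ldots, b_N$, where $N$ depends on the index. Then $\Gamma \vdash s \to u_0 \to u_N$. Here the family is indexed by the indices of $\Gamma$ together with all $s, u_0, \ldots, u_N$ such that $s \cleq u_{k-1} \to b_k \to u_k$ for $1 \leq k \leq N$.
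\end{lemm}
\begin{proof}
Divide $\overline{\Gamma}$ into blocks. A family of elements contributes one block of length one. A family of bundles contributes the three blocks $\kappa$, $\sigma$, $\phi$ of length one, and the block $\vec a$. The number of blocks and their kinds do not depend on the index. By intuitionistic reasoning it therefore suffices to show $\Gamma \vdash s \to u_p \to u_q$ for each block $b_{p+1}, \ldots, b_q$.

For the block $\vec a$ of a bundle $v$, condition (B3) gives $v \vdash s \to u_p \to u_q$. For the other blocks we have $\Gamma \vdash b_q$: this is clear for a family of elements, and $v \vdash \kappa$, $v \vdash \sigma$ and $v \vdash \phi$ follow from (B1). Since $s \to u_p \to b_q \to u_q$ is valid, the claim follows.
\end{proof}

The key point is that a context can be packed into a single bundle.

\begin{prop} \label{packing}
For every context $\Delta$ over $I$ there is an $I$-indexed family of bundles $v$ such that
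\[ \Gamma, \Delta \vdash y \quad \Longleftrightarrow \quad \Gamma, v \vdash y \]
for every $y$ and every $\Gamma$, which may be empty. The same holds after reindexing $\Delta$ and $v$ along any function.
\end{prop}
\begin{proof}
Let $\kappa, \sigma \in S$ realize (K) and (S) for $\Delta$, for all indices and all $x, y \in A$. Let $\phi \in S$ realize the family of Lemma \ref{fold} for $\Delta$. These realizers satisfy (B1)--(B3) for the list $\overline{\Delta}$, so $v = (\kappa, \sigma, \phi; \overline{\Delta})$ is a family of bundles. The statement $\Gamma, v \vdash y$ is literally $\Gamma, \kappa, \sigma, \phi, \Delta \vdash y$, and the constant families $\kappa$, $\sigma$, $\phi$ are valid.
\end{proof}

\section{The completion}

In this section we prove Theorem \ref{main}.

\subsection{The implicative algebra}
Let $S$ be a uniform separator and fix an element $t \in S$. We think of a subset of $A$ as the formal meet of its elements. For a context $\Gamma$ over $I$ and a family $X: I \to \Pow(A)$, we write $\Gamma \Vdash X$ if the family $\Gamma_i \tr x$, indexed by the pairs $(i, x)$ with $x \in X_i$, is valid.

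\begin{defi} \label{completion}
Let $\hA$ be $\Pow(A)$, ordered by reverse inclusion. For $X, Y \in \hA$ put
\begin{eqnarray*}
L(X) & := & \{ \, (r, v) \, : \, r \in A, \ v \mbox{ a bundle}, \ r \cleq v \tr x \mbox{ for all } x \in X \, \}, \\
X \Rightarrow Y & := & \{ \, r \to (v \tr y) \, : \, (r, v) \in L(X), \ y \in Y \, \},
\end{eqnarray*}
and let $\hS := \{ X \in \hA \, : \, t \Vdash X \}$.
\end{defi}

A pair $(r, v) \in L(X)$ is a closure for $X$, with code $r$ and environment $v$. Meets in $\hA$ are unions. The set $L(X)$ shrinks as $X$ grows, and $X \Rightarrow (-)$ preserves unions. So $\hA$ is an implicative structure.

\begin{lemm} \label{kripke}
Let $\Gamma$ be a context over $I$ and $X, Y: I \to \hA$. Then $\Gamma \Vdash X \Rightarrow Y$ if and only if for every $f: J \to I$ and every context $\Delta$ over $J$,
\[ \Delta \Vdash Xf \quad \mbox{implies} \quad \Gamma f, \Delta \Vdash Yf. \]
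\end{lemm}
\begin{proof}
Let $K = \{ (i, r, v) : (r, v) \in L(X_i) \}$, with projection $p: K \to I$. By definition,
\begin{equation} \label{unfold}
\Gamma \Vdash X \Rightarrow Y \quad \Longleftrightarrow \quad \Gamma p, r, v \Vdash Yp.
\end{equation}
Since $r, v \Vdash Xp$ by Lemma \ref{reasoning}(2), the condition is sufficient.

Conversely, suppose $\Gamma \Vdash X \Rightarrow Y$ and $\Delta \Vdash Xf$. Pack $\Delta$ into a family of bundles $v$ by Proposition \ref{packing}. Then $v \Vdash Xf$, with realizer $r_0 \in S$, say. This means that $(r_0, v_j) \in L(X_{f(j)})$ for all $j \in J$. Reindexing (\ref{unfold}) gives $\Gamma f, r_0, v \Vdash Yf$. We remove the valid hypothesis $r_0$ and unpack $v$.
\end{proof}

\begin{prop}
$(\hA, \supseteq, \Rightarrow, \hS)$ is an implicative algebra.
\end{prop}
\begin{proof}
Taking $\Delta = \Gamma$ in Lemma \ref{kripke} and contracting, we see that
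\begin{equation} \label{mp}
\Gamma \Vdash X \Rightarrow Y \mbox{ and } \Gamma \Vdash X \quad \mbox{imply} \quad \Gamma \Vdash Y.
\end{equation}
So $\hS$ is closed under modus ponens. It is closed under subsets, and hence upwards closed. The meet of a family $X$ lies in $\hS$ precisely when $t \Vdash X$.

For $\km$ we must show $t \Vdash X \Rightarrow Y \Rightarrow X$, where the family is indexed by all pairs $(X, Y)$. We apply Lemma \ref{kripke} twice and suppress the reindexing. It remains to see that $\Delta_1 \Vdash X$ implies $t, \Delta_1, \Delta_2 \Vdash X$, which is weakening.

For $\sm$ we apply the lemma three times. So suppose $\Delta_1 \Vdash X \Rightarrow Y \Rightarrow Z$, $\Delta_2 \Vdash X \Rightarrow Y$ and $\Delta_3 \Vdash X$. By weakening, all three statements hold for the context $t, \Delta_1, \Delta_2, \Delta_3$. Three applications of (\ref{mp}) give $t, \Delta_1, \Delta_2, \Delta_3 \Vdash Z$.
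\end{proof}

By Theorem \ref{miquel} this implicative algebra induces a tripos $\hP$, whose order we denote by $\leq$. We have $X \leq Y$ if and only if $t \Vdash X \Rightarrow Y$. By Lemma \ref{kripke} and (\ref{unfold}),
\begin{equation} \label{order}
X \leq Y \ \Longleftrightarrow \ (\forall f, \Delta) \, ( \Delta \Vdash Xf \mbox{ implies } \Delta \Vdash Yf ) \ \Longleftrightarrow \ r, v \Vdash Yp.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Let $S$ be a uniform separator. From (\ref{order}) we obtain
\begin{equation} \label{yoneda}
e(\varphi) \leq Y \quad \Longleftrightarrow \quad \varphi \Vdash Y,
\end{equation}
by taking $\Delta = \varphi$ in one direction and using cut in the other. This gives (E1). In the same way, Lemma \ref{kripke} shows that $\Gamma \Vdash e(\varphi) \Rightarrow e(\psi)$ if and only if $\Gamma, \varphi \vdash \psi$, that is, if and only if $\Gamma \Vdash e(\varphi \to \psi)$. So (E2) follows from (\ref{order}). For (E3), note that $\{ a \} \in \hS$ means $t \to a \in S$, which is equivalent to $a \in S$. Finally, every set is the union of its singletons, so $e$ is $\forall$-dense by the formula for $\forall_f$ in Theorem \ref{miquel}.

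Conversely, let $S$ be any subset and let $e$ be any embedding of $P$ into a tripos. By (E1) and (E2), a family of implications is valid precisely when its image is a top element. So the families defining $\km$ and $\sm$ are valid. By (E2) and (E3), $S$ is closed under modus ponens. If $a \cleq b$, then $a \to b$ is valid because $a \to a$ is. Hence $e(a) \leq e(b)$, and $S$ is upwards closed by (E3).

For (U), suppose $x_i \to y_i$ is valid, the $y_i$ are implications and $s \in S$ realizes $x_i$. Then $s \to y_i$ is valid, by antitonicity. The image of the constant family $s$ is a top element, and hence so is $e(y)$. Therefore $y$ is valid.
\end{proof}

\subsection{Conjunctions}
With conjunctions, a context can be packed into a single family of elements. The obvious candidate, the conjunction of all entries, cannot be taken apart without knowing the number of entries. We therefore use closures again.

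\begin{lemm} \label{element}
Suppose $S$ is uniform and $A$ has conjunctions. There is a map $w$ from finite lists to $A$ such that for every context $\Gamma$ and every $Y$,
\[ \Gamma \Vdash Y \quad \Longleftrightarrow \quad w(\overline{\Gamma}) \Vdash Y. \]
\end{lemm}
\begin{proof}
For a list $\vec b$, let $W(\vec b)$ be the set of elements $d \land z$ such that $d \cleq z \to (\vec b \to y) \to y$ for all $y \in A$. Then
\begin{equation} \label{eval}
c \vdash (\vec b \to y) \to y,
\end{equation}
with one realizer for all $\vec b$, all $c \in W(\vec b)$ and all $y$. Replacing $y$ by $a \to y$, we obtain
\[ c \land a \vdash (\vec b \to a \to y) \to y. \]
Let $d_1 \in S$ be a realizer of this family. Then $d_1 \land (c \land a) \in W(\vec b, a)$ whenever $c \in W(\vec b)$. Let $d_0 \in S$ realize $t \to y \to y$, and define
\[ w() := d_0 \land t, \qquad w(\vec b, a) := d_1 \land (w(\vec b) \land a). \]
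By induction, $w(\vec b) \in W(\vec b)$ for every list $\vec b$. So (\ref{eval}) gives $w(\overline{\Gamma}) \vdash (\Gamma \tr y) \to y$, which proves the implication from left to right.

The family $w(\vec b) \to a \to w(\vec b, a)$ is valid, with realizer $s$, say. Lemma \ref{fold}, applied with $u_k = w(b_1, \ldots, b_k)$, gives $\Gamma \vdash s \to w() \to w(\overline{\Gamma})$. Since $s$, $d_0$ and $t$ belong to $S$, we get $\Gamma \vdash w(\overline{\Gamma})$. The implication from right to left follows by cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $X: I \to \hA$, and let $p: K \to I$ be as in the proof of Lemma \ref{kripke}. Define $c: K \to A$ by applying $w$ to the list underlying the context $r, v$. By (\ref{order}), Lemma \ref{element} and (\ref{yoneda}),
\begin{equation} \label{dense}
X \leq Y \ \Longleftrightarrow \ c \Vdash Yp \ \Longleftrightarrow \ e(c) \leq p^* Y
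\end{equation}
for all $Y$. So $X \cong \exists_p e(c)$, and $e$ is $\exists$-dense.

Now let $e': P \to Q$ be dense for both quantifiers. For $X: I \to \hA$, let $FX \in QI$ be the universal quantification of $e'(x)$ along the projection $\{ (i, x) : x \in X_i \} \to I$. Clearly $Fe \cong e'$, and $F$ commutes with reindexing by the Beck--Chevalley condition. By (E1) we have $e'(\varphi) \leq FX$ if and only if $\varphi \Vdash X$.

Because $e'$ is $\exists$-dense, $q \leq q'$ holds in $Q$ if and only if $e'(\varphi) \leq f^* q$ implies $e'(\varphi) \leq f^* q'$ for all $f$ and $\varphi$. Hence $FX \leq FY$ if and only if $\varphi \Vdash Xf$ implies $\varphi \Vdash Yf$ for all $f$ and $\varphi$. By Lemma \ref{element} and (\ref{order}), this is equivalent to $X \leq Y$.

Finally, any $q \in QI$ is isomorphic to some $\forall_g e'(\psi)$. Put $X_i = \{ \psi_j : g(j) = i \}$. By the Beck--Chevalley condition and (E1), we have $e'(\varphi) \leq f^* q$ if and only if $\varphi \Vdash Xf$. So $q \cong FX$, and $F$ is an equivalence.
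\end{proof}

\subsection{When no completion is needed}

\begin{proof}[Proof of Theorem \ref{main}(4)]
(a) implies (b). Every $s \in S$ is a top element of $P1$, because $s \to a \to s \in S$ for all $a$. Every top element lies in $S$, by modus ponens. So the identity is an embedding of $P$ into a tripos, and $S$ is uniform by (1).

The meet of the two projections in $P(A \times A)$ is a conjunction. Let $E \in P(\Pow(A))$ be the existential quantification of the family $x$ along the projection $\{ (X, x) : x \in X \} \to \Pow(A)$. The unit of the adjunction says that $x \to E(X)$ is valid. Consider the triples $(X, r, y)$ in the definition of existentials. We have $x \vdash r \to y$, with one realizer for all such triples and all $x \in X$. By the Beck--Chevalley condition $E(X) \vdash r \to y$, so $r \to E(X) \to y$ is valid.

(b) implies (c). Given $X$, take $c$ as in (\ref{dense}). Put $C_i = \{ c_k : p(k) = i \}$ and $\varphi_i = E(C_i)$. If $\varphi \Vdash Y$, then $c \Vdash Yp$ by the first property of $E$. If $c \Vdash Yp$ with realizer $r_0 \in S$, then $r_0, \varphi \Vdash Y$ by the second property, and so $\varphi \Vdash Y$. By (\ref{dense}) and (\ref{yoneda}), $X$ and $e(\varphi)$ have the same upper bounds. So $X \cong e(\varphi)$.

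(c) implies (a), because $\hP$ is a tripos and $e$ preserves implication.
\end{proof}

\subsection{Arrow algebras}
It remains to locate arrow algebras among the structures in Theorem \ref{main}(4).

\begin{lemm} \label{arule}
In an arrow algebra, let $\Gamma$ be a context consisting of families of elements, and let $B$ be a family of sets of implications. If $\Gamma \Vdash B$, then $\Gamma \vdash \bcw B$.
\end{lemm}
\begin{proof}
The family $(\bcw_{b \in B} a \to b) \to a \to \bcw B$ is realized by $\am$. If $\Gamma = a$, then its antecedent is valid by assumption, and we apply (U). If $\Gamma = \Gamma', a$, then $\Gamma' \vdash \bcw_{b \in B} a \to b$ by induction, and we apply Lemma \ref{rules}(2).
\end{proof}

\begin{prop} \label{arrow}
Let $S$ be a weak separator on an arrow structure. Then $\am \in S$ if and only if $P$ is a tripos with Heyting implication $\to$ in which $\forall_f(\psi) \cong (\bcw_{f(j) = i} \psi_j)_i$ for all families $\psi$ of implications. In this case $\hP \simeq P$.
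\end{prop}
\begin{proof}
Suppose $\am \in S$, so that $S$ is uniform. Put
\begin{eqnarray*}
a \land b & := & \bcw_{c \in A} (a \to b \to c) \to c, \\
E(X) & := & \bcw \{ \, r \to y \, : \, r \cleq x \to y \mbox{ for all } x \in X \, \}.
\end{eqnarray*}
Lemma \ref{arule} gives $a, b \vdash a \land b$, and $x \vdash E(X)$ for $x \in X$. The remaining families are valid because $a \land b$ lies below $(a \to b \to a) \to a$ and $(a \to b \to b) \to b$, and $E(X)$ lies below the relevant $r \to y$. So Theorem \ref{main}(4) applies. The formula for $\forall_f$ follows from Lemma \ref{arule}.

Conversely, let $(a, B)$ range over the pairs in the definition of $\am$ and put $u = \bcw_{b \in B} a \to b$. Then $u \land a \Vdash B$. By the formula for $\forall_f$ we get $u \land a \vdash \bcw B$, and hence $u \vdash a \to \bcw B$. This says that $\am \in S$.
\end{proof}

\section{Examples}

\subsection{A countable presentation of the effective tripos}
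For $X, Y \subseteq \N$, let $X \to Y$ be the set of indices of partial recursive functions which are defined on $X$ and map it into $Y$. On $\Pow(\N)$, with the non-empty sets as separator, this is an arrow algebra \cite[Section 3.2]{bergbriet}. Its tripos is the effective tripos.

\begin{exam}
Let $A$ be the countable poset of arithmetical subsets of $\N$ with this implication, and let $S$ consist of its non-empty members. This poset is not complete. Since $A$ contains the singletons, a family is valid precisely when its intersection is non-empty. So the inclusion is an embedding of $P$ into the effective tripos, and $S$ is a uniform separator. A pairing function provides conjunctions.

In the effective tripos, $\exists_f$ is computed by unions, and $\forall_f$ by intersections if $f$ is surjective. Every set is the union of its singletons and the intersection of its cofinite supersets. So by Theorem \ref{main}(3), $\hP$ is equivalent to the effective tripos.
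\end{exam}

\subsection{Sharpness}
The remaining examples follow one pattern. Let $A$ be a complete lattice and $H$ a poset with top element $1$. Let $q: A \to H$ be a monotone surjection with $q^{-1}(1) = \{ \top \}$, and define
\[ a \to b := \begin{cases} \top & \mbox{if } qa \leq qb, \\ b & \mbox{otherwise.} \end{cases} \]
This is an arrow structure, and it is compatible with joins if $q$ preserves joins.

We have $\km = \top$, because $b \cleq a \to b$. We also have $\sm = \top$. Indeed, if $qa \leq qc$ or $qb \leq qc$, then $(a \to b) \to a \to c = \top$. Otherwise $a \to b \to c = c$, which lies below $(a \to b) \to a \to c$. It follows that every non-empty upwards closed set is a weak separator.

The weak separator $\{ \top \}$ is uniform, and for it $PI$ is equivalent to $H^I$ with the pointwise order. If $H$ is a chain, then a conjunction for this separator is obtained by selecting an argument on which $q$ is smallest.

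\begin{exam}[Uniformity is needed]
Let $A = H = \{ \bot, u, v, \top \}$ with $u$ and $v$ incomparable, let $q$ be the identity, and take $S = \{ u, v, \top \}$. Joins are existentials. A conjunction is given by $u \land v = v \land u = u$ and by the meet on comparable pairs. In $A^2$ we have $(\top, \top) \vdash (u, u)$ and $(u, u) \vdash (u, v)$, but not $(\top, \top) \vdash (u, v)$. So $P$ is not even an indexed preorder, and $S$ is not uniform.
\end{exam}

\begin{exam}[Conjunctions are needed] \label{diamond}
Let $A = H$ be the five-element lattice with three atoms, let $q$ be the identity, and take $S = \{ \top \}$. The separator is uniform and joins are existentials. But $P1$ is not distributive, so $P$ is not a tripos and $A$ has no conjunctions.

Here no embedding $e': P \to Q$ is dense for both quantifiers. For suppose there were one. Any element of $Q1$ would then be both $\exists \, e'(\varphi)$ and $\forall \, e'(\psi)$ for some families $\varphi$ and $\psi$. We would have $\varphi_i \cleq \bcv \varphi \cleq \psi_j$ for all $i$ and $j$, so the element would be isomorphic to $e'(\bcv \varphi)$. Hence $Q1$ would be equivalent to $A$, which is not distributive.
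\end{exam}

\begin{exam}[Existentials are needed]
Let $H = \mathbb{Q} \cap [0, 1]$. Let $A$ be the same set, with $0$ at the bottom, $1$ at the top and all other elements incomparable. Let $q$ be the identity function and take $S = \{ \top \}$. The separator is uniform and there are conjunctions. But $H$ is incomplete, so $P$ is not a tripos. By Theorem \ref{main}(3), $\hP$ is the tripos of the locale $[0, 1]$.
\end{exam}

\begin{exam}[The combinator $\am$ is not needed]
Let $A = \{ \bot, u, v, m, \top \}$, where $u$ and $v$ are incomparable and have join $m$. Let $q$ be the map onto the three-element chain which identifies $u$, $v$ and $m$, and take $S = \{ \top \}$. This structure is compatible with joins, and $P$ is a tripos by Corollary \ref{joins}. However, $u = \top \to u$ and $v = \top \to v$ are implications, so
\[ \am \cleq \big( (u \to u) \curlywedge (u \to v) \big) \to u \to (u \curlywedge v) = \top \to u \to \bot = \bot. \]
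Hence this is not an arrow algebra.
\end{exam}

\section{Applications}

\subsection{The Sierpi\'nski construction}
The Sierpi\'nski construction in \cite[Section 7.1]{bergbriet} assumes that $a \to (-)$ preserves binary meets. Lemma \ref{arule} makes this assumption unnecessary. Their construction is the case $K = \{ 0 < 1 \}$ of the following result.

\begin{prop}
Let $A$ be an arrow algebra and $K$ a poset with least element $0$. The monotone maps $x: K \to A$ form an arrow algebra, with the pointwise order, the implication
\[ (x \to y)_p := \bcw_{q \geq p} x_q \to y_q \]
and the separator $\{ x : x_0 \in S \}$.
\end{prop}
\begin{proof}
This is an arrow structure in which meets are computed pointwise. The proposed separator is upwards closed. It is closed under modus ponens because $(x \to y)_0 \cleq x_0 \to y_0$. It contains the meet of a family $x \to y$ precisely when $x_p \vdash y_p$, with one realizer for all $p$ and all members of the family. Below, $p \leq q \leq r$ range over $K$.

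For $\km$: since $a_p \cleq a_q$, we have $a_p \vdash b_q \to a_q$. So $a_p \vdash (b \to a)_p$ by Lemma \ref{arule}.

For $\sm$: put $u = a \to b \to c$ and $v = a \to b$. Then $u_p \cleq a_r \to b_r \to c_r$ and $v_q \cleq a_r \to b_r$, so $u_p, v_q \vdash a_r \to c_r$. Lemma \ref{arule} gives first $u_p, v_q \vdash (a \to c)_q$ and then $u_p \vdash (v \to a \to c)_p$.

For $\am$: let $B$ be a set of implications and put $u = \bcw_{b \in B} a \to b$. If $y \to z \in B$, then $u_p \cleq a_q \to y_r \to z_r$, so $u_p, a_q \vdash y_r \to z_r$. The meet of all these $y_r \to z_r$ is $(\bcw B)_q$. Lemma \ref{arule} gives first $u_p, a_q \vdash (\bcw B)_q$ and then $u_p \vdash (a \to \bcw B)_p$.
\end{proof}

Consequently the modification of \cite{bergbriet}, which is obtained from this algebra by a nucleus, is defined for every arrow algebra.

\subsection{Nuclei on strong arrow algebras}
An arrow algebra is \emph{strong} if its separator contains the combinator $\am'$, defined like $\am$ but with $B$ ranging over all subsets. A nucleus $j$ on $A$ gives an arrow algebra $A_j$ with the same order, the implication $a \to_j b = a \to jb$ and the separator $j^{-1}(S)$. It is left open in \cite[Section 3.3]{bergbriet} whether $A_j$ is strong whenever $A$ is.

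\begin{prop}
Let $A$ be the locale of open subsets of $\mathbb{R}$, with separator $\{ \top \}$, and let $j = \neg\neg$. Then $A$ is strong, but $A_j$ is not.
\end{prop}
\begin{proof}
In a locale $\am' = \top$. Let $B$ be the set of complements of points. Then $\top \to_j b = \top$ for all $b \in B$, while $\bcw B = \bot$. So in $A_j$ we have $\am' \cleq \top \to_j \top \to_j \bot = \bot$.
\end{proof}

\subsection{Basic combinatory objects}
A basic combinatory object (BCO) \cite{hofstra06} consists of a poset $(A, \leq)$ and a set $\mathcal{F}$ of partial endofunctions. The only axiom we need is that some $\iota \in \mathcal{F}$ satisfies $\iota(a) \leq a$ for all $a$. In the induced indexed preorder, $\varphi$ entails $\psi$ if some $f \in \mathcal{F}$ satisfies $f(\varphi_i) \leq \psi_i$ for all $i$.

Both \cite{bergbriet} and \cite{tarantino} raise the question whether an arrow algebra can always be given the structure of a BCO inducing the same tripos. It cannot, even if the order may be chosen freely.

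\begin{prop}
Let $A$ consist of the empty set and the infinite subsets of $\N$, ordered by inclusion, with the implication of Section 6.1 and the non-empty members as separator. This is an arrow algebra, and no BCO with underlying set $A$ induces its indexed preorder.
\end{prop}
\begin{proof}
The poset $A$ is closed under unions, so it is complete. Every partial recursive function has infinitely many indices, so every intersection of implications is empty or infinite. Hence $A$ is closed under $\to$, and meets of implications are intersections. The combinators of $A$ therefore contain those of $\Pow(\N)$, which are non-empty. So $A$ is an arrow algebra.

Suppose $(A, \leq, \mathcal{F})$ induces the relations $\vdash_I$. Since $\iota(a) \leq b$ whenever $a \leq b$, a single partial recursive function maps $a$ into $b$ whenever $a \leq b$. This function maps every infinite set into itself, so it is the identity. Thus $a \leq b$ implies $a \subseteq b$.

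Now let $b$ range over the infinite sets containing $0$. The constant function $0$ shows that the family $\N \to b$ is valid. So some $f \in \mathcal{F}$ satisfies $f(\N) \leq b$ for all these $b$. Then $f(\N) \subseteq \{ 0 \}$, and so $f(\N) = \emptyset$. But this gives $\N \vdash \emptyset$, which is false.
\end{proof}

This concerns the indexed preorder up to isomorphism. Up to equivalence every arrow tripos does come from a BCO, since implicative algebras are ordered combinatory algebras \cite{miquel20}.

\section{Conclusion}

Uniform separators are exactly what is needed for an implication on a poset to be the implication of a tripos containing it. Conjunctions and existentials are exactly what is needed, in addition, for that tripos to be the original indexed preorder. The combinator $\am$ expresses only that universal quantification over implications is computed by meets.

The construction of $\hP$ applies to every uniform separator, but we have characterised it abstractly only in the presence of conjunctions. Example \ref{diamond} shows that this characterisation fails in general, and we do not know of a natural universal property to replace it.

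\end{document}
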